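# A cubic law for gravitational-wave measurements of the black hole spin tilt distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin tilts are expected to separate the formation channels of merging black holes, yet three hundred detections have not settled the shape of their distribution. In this work, we determine how large a catalog is required when the spins are small. We begin with an exact degeneracy: the standard models of an in-plane tilt peak have twins, made only of isotropic and exactly aligned spins, with identical aligned spin components. We then consider spins of characteristic size $\epsilon$, observed in Gaussian noise with a general smooth waveform and with selection effects. A difference in mean spin is detectable with $N\sim\epsilon^{-2}$ mergers, but every other property of the spin distribution requires $N\sim\epsilon^{-3}$. At this threshold we derive the limiting distribution of the Bayes factor, which is set by a finite number of loud events, and a closed form for its mean for Gaussian spins. Finally, we construct a test for a tilt peak that attains the cubic law against peak-free populations with unknown masses and spin magnitudes. We conclude with the implications for the slowly spinning subpopulation found in current catalogs.

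**Keywords:** binary black holes; black hole spin; gravitational waves

## 1. Introduction

The latest LIGO-Virgo-KAGRA (LVK) population analysis includes 303 mergers and disfavors a fully isotropic distribution of binary black hole (BBH) spin tilts [1]. The shape of that distribution remains uncertain. In a review of the first decade of spin measurements, Biscoveanu [2] notes a tentative excess of in-plane spins and identifies the population-level measurability of tilts as a major open question. The question is sharpened by a recent analysis that assigns most observed black holes to a subpopulation with spin magnitudes $\chi\lesssim0.06$ [3].

Previous answers have come mainly from simulations. Early forecasts found that about a hundred events could separate aligned from isotropic channels [4,5], while catalogs of up to 1500 events were later found to leave this task challenging [6]. The inferred tilt distribution depends on the population model [7,8]. An apparent in-plane preference has been attributed to aligned spin components being better measured than in-plane ones, and this effect has been reproduced in a toy model [3]. The closest analytic work is that of Essick and Holz [9]. Using Fisher-matrix scalings with the signal-to-noise ratio (SNR) $\rho$, they showed that quiet events dominate a measurement when the information per event grows as $\rho^2$, and that louder events take over when it grows as $\rho^4$. The same mechanism underlies our exponents.

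In this work, we prove matching necessary and sufficient catalog sizes for small spins, and we obtain the exact limiting Bayes factor without Fisher-matrix or Gaussian-posterior approximations. We begin in Section 2 with a degeneracy that holds for any spin magnitude. In Section 3, we bound the information in an individual event. The population-level results are derived in Section 4, and we conclude in Section 5. No new data analysis or simulation is used.

## 2. Spin tilts as a tracer of binary formation

Isolated binary evolution favors spins aligned with the orbital angular momentum, clusters produce isotropic spins, and hierarchical triples can produce an excess of in-plane spins [2,10]. Writing $c_i=\cos\theta_i$, these possibilities are commonly fit with the model [5,7]

$$
p(c_1,c_2)=\frac{1-\zeta}{4}+\zeta\,\mathcal N_{[-1,1]}(c_1|\mu_t,\sigma_t)\,\mathcal N_{[-1,1]}(c_2|\mu_t,\sigma_t),\tag{1}
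$$

where $\mathcal N_{[-1,1]}$ is a truncated Gaussian. A peak at $\mu_t<1$ is the feature of interest. Throughout this section, the spin azimuths are independent and uniform.

### 2.1. Aligned spin components

We call a population *peak-free* if $c_1$ has a nondecreasing density on $(-1,1)$, plus a possible atom at $+1$, when conditioned on the spin magnitudes and all non-spin parameters. Any mixture of isotropic and aligned spins is peak-free.

**Theorem 1 (twin populations).** *Suppose that, given the non-spin parameters, the spin magnitudes and possibly a channel label, the two tilts are independent. Suppose also that each has a density $p$ that is nondecreasing on $(-1,0)$ and obeys $p(c)\ge p(-c)$ for $c>0$. Then there is a twin population in which every spin is either isotropic or exactly aligned, no magnitude is increased, and the joint distribution of $\chi_1c_1$, $\chi_2c_2$ and the non-spin parameters is unchanged. If the densities are even, the twin is entirely isotropic.*

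*Proof.* Write

$$
p(c)=p(-|c|)+\big[p(c)-p(-|c|)\big].\tag{2}
$$

The first term is even and nonincreasing in $|c|$. Its level sets are intervals $[-V,V]$, so it is a mixture of uniform densities on such intervals. This is Khinchin's representation of a unimodal distribution [11]. The second term is nonnegative and supported on $c\ge0$.

We can therefore generate $c$ in one of two ways: either $c=VU$, with $U$ uniform on $[-1,1]$ and independent of everything else, or $c=V$. In both cases $0\le V\le1$. Give the twin black hole the magnitude $\chi V$, and the tilt cosine $U$ in the first case and $1$ in the second. Its aligned component is $\chi c$ in both cases. We do this independently for the two black holes. For even $p$, the second case never occurs. ∎

The theorem covers Eq. (1) for all $\mu_t\ge0$, $\sigma_t$ and $\zeta$. A peak at $\mu_t=0$, however sharp, has the same aligned components as an isotropic population with smaller spins. If the waveform ignores in-plane spins, a population and its peak-free twin generate identically distributed catalogs, including selection effects. This is an exact version of the effect described in Ref. [3].

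### 2.2. Effective spin

If only $\chi_{\rm eff}=(\chi_1c_1+q\chi_2c_2)/(1+q)$ is to be matched, where $q$ is the mass ratio, the twin can be made of binaries whose spins are both isotropic or both aligned.

To see this, consider a twin binary with one spin of each kind. It has $\chi_{\rm eff}=aU+y$ for some $a,y\ge0$. If $y<a$, the part of this uniform distribution on $[-(a-y),a-y]$ is produced by a binary with one smaller isotropic spin and one zero spin. All remaining values are nonnegative and are produced by aligned binaries with $\chi_1=\chi_2=\chi_{\rm eff}$.

Counting nonspinning binaries as aligned, the isotropic fraction of this population is $2P(\chi_{\rm eff}<0)$. This is the largest value allowed by the usual symmetry argument [12], so that bound is attained for every population covered by Theorem 1.

## 3. Measuring small spins with gravitational waves

### 3.1. The effect of spin on the waveform

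Let $s=(\vec\chi_1,\vec\chi_2)\in\mathbb R^6$ collect the spins. Let $\lambda$ collect the $k$ remaining parameters other than distance: the detector-frame masses, sky location, orientation, time and phase. The whitened network data form a finite-dimensional vector

$$
d=\rho\,u(\lambda,s)+Z,\tag{3}
$$

where $Z$ has the standard normal density $\varphi$. We normalize $u_0(\lambda)=u(\lambda,0)$ to unit length, so that $\rho$ is the SNR the source would have without spin.

We call an interior point $\lambda$ *regular* if $\partial_\lambda u_0$ has full rank there and no other $\lambda'$ gives the same $u_0$. Regular points form an open set, over which the nonspinning signals $\rho u_0(\lambda)$ form an embedded cone. We make two assumptions about the waveform.

- **(A1)** The parameters $\lambda$ range over a compact region, and $u$ is smooth and nonzero for physical spins. To accommodate Gaussian spin distributions, we continue $u$ beyond the Kerr bound with bounded first and second spin derivatives.
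- **(A2)** Almost every $\lambda$ is regular.

The second assumption says that a loud nonspinning signal determines its own parameters. Our lower bounds on the order of the catalog size do not use it.

Let $D=\partial_su(\lambda,0)$, and let $P$ project orthogonally to the tangent space spanned by $u_0$ and $\partial_\lambda u_0$. We define

$$
\Gamma(\lambda)=D^TPD,\tag{4}
$$

which is the spin Fisher matrix at unit SNR and zero spin, marginalized over all other parameters. It includes the degeneracy between $\chi_{\rm eff}$ and mass ratio, and it may be singular.

### 3.2. Measurability of a spin distribution in individual events

We compare nonnegative densities using the Hellinger distance, $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$. It is a metric, obeys $H^2\le\int|f-g|$, and is subadditive: $H^2$ between two sums or mixtures is at most the sum or mixture of the termwise values [13]. Two unit Gaussians with means $a$ and $b$ have $H\le|a-b|/2$. Below, $C$ denotes constants that do not depend on the spin scale or catalog size.

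**Lemma.** *If a random signal $Y$, independent of $Z$, has mean $\bar Y$, then*

$$
H^2(Y+Z,\ \bar Y+Z)\le5\,\mathbb E|Y-\bar Y|^4 .\tag{5}
$$

*Proof.* Shift so that $\bar Y=0$. Set $M=\mathbb E|Y|^4$ and $a=P(|Y|>1)\le M$. If $a>1/2$, the claim follows from $H^2\le2$.

Otherwise, let $I$ be the indicator of $|Y|\le1$, let $f=\mathbb E[I\,\varphi(\cdot-Y)]$, and let $(Y',I')$ be an independent copy of $(Y,I)$. Subadditivity and $(\sqrt f-\sqrt g)^2\le(f-g)^2/g$ give

$$
H^2\le2a+\int\frac{[f-(1-a)\varphi]^2}{(1-a)\varphi}=2a+\frac{\mathbb E[II'(e^{Y\cdot Y'}-1)]}{1-a}.
$$

We use $e^t-1\le t+t^2$ for $|t|\le1$. The linear term contributes $|\mathbb E\,IY|^2=|\mathbb E(1-I)Y|^2\le aM$. The quadratic term contributes at most $(\mathbb E|Y|^2)^2\le M$. Hence $H^2\le2M+2(M/2+M)=5M$. ∎

We first apply the Lemma to a population and its twin, with in-plane components bounded by $|s_\perp|\le\chi_\perp$. Let $\kappa_1$ and $\kappa_2$ bound the first and second derivatives of $u$ with respect to $s_\perp$. Then $\rho_p=\rho\kappa_1\chi_\perp$ bounds the SNR of the change in the waveform due to in-plane spins.

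Fix $\rho$, $\lambda$ and the aligned components. In each population $\mathbb E|Y-\bar Y|^4\le4\rho_p^4$. Because $s_\perp$ has zero mean, each $\bar Y$ lies within $\rho\kappa_2\chi_\perp^2/2$ of the non-precessing signal. The triangle inequality gives

$$
H^2\le\min\Big\{2,\ 160\rho_p^4+\tfrac12\rho^2\kappa_2^2\chi_\perp^4\Big\}.\tag{6}
$$

By subadditivity, the population average of Eq. (6) bounds the distance per merger between the two catalogs. At any spin magnitude, the evidence for a tilt peak is thus limited by the waveform's response to in-plane spins, however well $\chi_{\rm eff}$ is measured.

We next apply the Lemma to small spins $s=\epsilon x$, where $x$ has mean $\bar x$ and a finite fourth moment. At fixed $\rho$ and $\lambda$, Taylor's theorem gives $\mathbb E|Y-\bar Y|^4\le C\rho^4\epsilon^4$ and $|\bar Y-\rho u(\lambda,\epsilon\bar x)|\le C\rho\epsilon^2$. Therefore

$$
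H^2\big(\text{spin }\epsilon x,\ \text{spin }\epsilon\bar x\big)\le C(\rho^4+\rho^2)\,\epsilon^4 .\tag{7}
$$

## 4. The population of slowly spinning black holes

We model the mergers as a Poisson process with intensity $N\nu(\rho,\lambda)\,d\rho\,d\lambda$. Their spins are $s=\epsilon x$, with $x$ drawn independently from a distribution $G$. A merger is detected if its data lie in a fixed set $\mathcal S$. We normalize $\nu$ so that $N$ is the expected number of detections at zero spin, and we make two further assumptions.

- **(A3)** The density $\nu$ vanishes below some $\rho_{\min}>0$ and obeys $\nu\le C\rho^{-4}$. As $\rho\to\infty$, $\rho^4\nu\to3w(\lambda)$ uniformly, with $w$ continuous.
- **(A4)** For every $R$, the set $\mathcal S$ contains all data within distance $R$ of a sufficiently loud nonspinning signal.

Assumption (A3) requires Euclidean number counts [14] only for nearby sources. We define $\rho_*^3=\int w\,d\lambda$, which makes $\rho_*$ the detection threshold in a Euclidean universe.

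The catalog is a Poisson process on $\mathcal S$ with intensity $N\mu_G$, where

$$
\mu_G(d)=\int d\rho\,d\lambda\,G(dx)\ \nu(\rho,\lambda)\,\varphi\big(d-\rho u(\lambda,\epsilon x)\big).\tag{8}
$$

This is the standard hierarchical likelihood with selection effects [15]. For two distributions $G_0$ and $G_1$, let $\mathcal B$ be the Bayes factor in favor of $G_1$, and let $H$ be the distance between their $\mu_G$ on $\mathcal S$. The Hellinger affinity of the two catalogs is $e^{-NH^2/2}$ [16]. The smallest achievable sum $\mathcal E$ of the false alarm and false dismissal probabilities therefore obeys [13]

$$
1-\sqrt{1-e^{-NH^2}}\ \le\ \mathcal E\ \le\ e^{-NH^2/2}.\tag{9}
$$

The required catalog size is thus of order $H^{-2}$.

### 4.1. The cubic law

Let $Q_j(r,\lambda)$ be the distribution of $r\,\Gamma(\lambda)^{1/2}x+Z_6$, where $x\sim G_j$ and $Z_6$ is standard normal in $\mathbb R^6$. The variable $r$ will represent $\epsilon\rho$.

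**Theorem 2 (cubic law).** *Assume (A1)–(A4), and let $G_0$ and $G_1$ have finite fourth moments.*

*(a) If their means are equal, then as $\epsilon\to0$,*

$$
H^2=\mathcal C\epsilon^3+o(\epsilon^3),\qquad
\mathcal C=\int d\lambda\,w(\lambda)\int_0^\infty\frac{3\,dr}{r^4}\,H^2\big(Q_0,Q_1\big)<\infty .\tag{10}
$$

*If $N\epsilon^3\to n\in(0,\infty)$, then under either hypothesis $\ln\mathcal B$ converges in distribution to the log-likelihood ratio of two Poisson processes. Their points $(r,\lambda)$ have intensity $3n\,w(\lambda)r^{-4}$ and carry marks drawn from $Q_1$ or $Q_0$.*

*(b) If their means differ by $\Delta$, and $\Gamma\Delta\ne0$ at some regular $\lambda$ with $w>0$, then $H^2$ lies between two positive multiples of $\epsilon^2$ for small $\epsilon$.*

Convolution with a Gaussian is injective. Hence $\mathcal C>0$ exactly when $\Gamma^{1/2}x$ is distributed differently in the two populations on a set of $\lambda$ with positive weight $w$.

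*Proof of (a).* Fix $\delta>0$. Call a source *quiet* if $\rho<\delta/\epsilon$ and *loud* otherwise.

*Quiet sources.* We integrate Eq. (7) against $\nu\le C\rho^{-4}$, using $\rho\ge\rho_{\min}$. Since the means agree, subadditivity and the triangle inequality give

$$
H^2_{\rm quiet}\le C\delta\epsilon^3,\tag{11}
$$

with $C$ independent of $\delta$. The total intensity of loud sources is $\epsilon^3[\rho_*^3\delta^{-3}+o(1)]$. Taking $\delta=1$ already shows that $H^2\le C\epsilon^3$, without using (A2) or (A4).

*Loud sources.* We introduce coordinates

$$
d=\frac r\epsilon\,u_0(\lambda)+z,\qquad z=Pz .\tag{12}
$$

Let $\Omega$ be a compact set of $(r,\lambda,z)$ with $r>\delta$ and $\lambda$ regular. For small $\epsilon$, the points $\epsilon d$ lie in a thin tubular neighborhood of a compact piece of the nonspinning cone. Equation (12) is then one-to-one on $\Omega$, with volume element

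$$
[1+o(1)]\,\epsilon^{-1}(r/\epsilon)^kJ\,dr\,d\lambda\,dz,\qquad J^2=\det\big(\partial_\lambda u_0^T\,\partial_\lambda u_0\big).
$$

By (A4), all of these data are detected.

Let $f_j^\epsilon$ be the intensity of loud-source data in these coordinates, divided by $\epsilon^3$. In Eq. (8), substitute the source parameters $\rho'=r/\epsilon+a$ and $\lambda'=\lambda+\epsilon b/r$. At fixed $(a,b,x)$,

$$
d-\rho'u(\lambda',\epsilon x)\ \to\ z-au_0-(\partial_\lambda u_0)\,b-rDx,
$$

$$
\nu\,d\rho'\,d\lambda'=[3w(\lambda)+o(1)]\,(\epsilon/r)^{4+k}\,da\,db .
$$

The Gaussian integral over $(a,b)$ removes the tangent directions and cancels the factor $J$. Fatou's lemma therefore gives

$$
\liminf_{\epsilon\to0}f_j^\epsilon\ \ge\ f_j\equiv\frac{3w(\lambda)}{r^4}\int G_j(dx)\,\varphi_\perp(z-rPDx),\tag{13}
$$

where $\varphi_\perp$ is the standard normal density on the range of $P$.

By (A2), the mass of $f_j$ on $r>\delta$ is $\rho_*^3\delta^{-3}$, which equals the limiting mass of all loud sources. Choose $\Omega$ to contain all but $\eta$ of this mass for both $j$. Equation (13) and dominated convergence give $\int_\Omega(f_j-f_j^\epsilon)_+\to0$. Comparing total masses, we find

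$$
\int_\Omega|f_j^\epsilon-f_j|\le\eta+o(1),\tag{14}
$$

and the rescaled mass of loud-source data outside $\Omega$ is also at most $\eta+o(1)$.

*Combining the two.* On $\Omega$ we have $|d|\ge(\delta+\gamma)/\epsilon$ for some $\gamma>0$, whereas a quiet signal has norm at most $\delta/\epsilon+C\delta|x|$. A quiet source reaches $\Omega$ only if $|Z|+C\delta|x|\ge\gamma/\epsilon$. By Markov's inequality this has probability $O(\epsilon^4)$, so Eq. (14) also holds for the full intensities.

Outside $\Omega$, subadditivity and Eq. (11) bound the contribution to $H^2$ by $[C\delta+2\eta+o(1)]\epsilon^3$. Sending $\epsilon$, then $\eta$, then $\delta$ to zero gives

$$
\epsilon^{-3}H^2\to\int\big(\sqrt{f_0}-\sqrt{f_1}\big)^2 .
$$

Since $(PD)^TPD=\Gamma$, the variable $z$ is equivalent to a draw from $Q_j$ up to an isometry and coordinates containing only noise. This is Eq. (10). The integral converges because $H^2(Q_0,Q_1)\le\min(2,Cr^4)$ by the Lemma.

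Finally, let $\eta$ and $\delta$ tend to zero sufficiently slowly with $\epsilon$. The parts of the catalog inside and outside $\Omega$ are independent. The outside part has Hellinger affinity tending to one, so its contribution to $\ln\mathcal B$ vanishes in probability. The same holds for the limiting processes. By Eq. (14), the inside part approaches the restricted limiting process in total variation under both hypotheses. The two limiting processes are mutually absolutely continuous, because their intensities are equivalent and have finite Hellinger distance [16]. Their log-likelihood ratio is therefore the limit in distribution of $\ln\mathcal B$. ∎

*Proof of (b).* By the bound $H^2\le C\epsilon^3$, replacing each $G_j$ with a point mass at its mean changes $H$ by $O(\epsilon^{3/2})$. For point masses, subadditivity gives $H^2\le C\epsilon^2\int\rho^2\nu$, and this integral is finite. Fatou's lemma gives

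$$
\liminf_{\epsilon\to0}\epsilon^{-2}H^2\ge\int_{\mathcal S}\frac{\dot\mu^2}{4\mu},
$$

where $\mu$ is the nonspinning intensity and

$$
\dot\mu(d)=T[\varphi(d-\cdot)],\qquad T[f]=\int d\rho\,d\lambda\ \nu\rho\,(D\Delta)\cdot\nabla f(\rho u_0).
$$

Suppose that the right-hand side of the Fatou bound vanishes. The function $\dot\mu$ is real analytic and $\mathcal S$ contains an open set, so $\dot\mu\equiv0$. Taking Fourier transforms gives $T=0$.

Near a regular point with large $\rho$, $w>0$ and $\Gamma\Delta\neq0$, choose a smooth compactly supported $f$ that vanishes on the cone and has gradient $\psi\,PD\Delta$ there, for a bump function $\psi\ge0$. Then $T[f]=\int\nu\rho\,\psi\,\Delta^T\Gamma\Delta>0$, a contradiction. ∎

The theorem identifies a range $\epsilon^{-2}\ll N\ll\epsilon^{-3}$ in which only the mean spin is measurable. A population with positive mean aligned spins can then be distinguished from a slowly spinning isotropic one. It cannot be distinguished from a population in which every binary has the same exactly aligned spins. Thus, the misaligned fraction and the mixture fraction between channels remain undetermined unless the spin magnitudes are assumed.

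Adding the same additional subpopulation to both hypotheses cannot increase $H^2$, by subadditivity. These limitations therefore persist when the catalog also contains rapidly spinning binaries.

At the threshold $N\sim\epsilon^{-3}$, sources with $\rho<\delta/\epsilon$ contribute only $O(\delta)$ to $NH^2$. The evidence comes from about $n\rho_*^3\delta^{-3}$ loud events, a number that stays fixed as the catalog grows. The limiting $\ln\mathcal B$ is consequently a Poisson sum rather than a Gaussian, and individual events retain a finite influence on it.

### 4.2. Tilt peaks

Theorem 2 compares two specified populations. A claim of a peak must instead exclude all peak-free populations. For this we need the spins to be identifiable somewhere in parameter space.

- **(A5)** At some regular $\lambda_0$ with $w(\lambda_0)>0$, the matrix $\Gamma$ is invertible, and no other physical binary has $u$ equal to a positive multiple of $u_0(\lambda_0)$.

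As the null hypothesis, we take all peak-free populations whose $\nu$ obeys the two bounds in (A3). Their masses, spin magnitudes and correlations are otherwise arbitrary, and their spins need not be small.

**Theorem 3 (detecting a peak).** *Assume (A1)–(A5). Let the tilts follow Eq. (1) with $\zeta>0$ and $0\le\mu_t<1$, with uniform azimuths. Let the magnitudes be independent of the tilts and equal to $\epsilon$ times bounded random variables, with $\chi_1$ not identically zero. As $\epsilon\to0$:*

*(a) If $N\epsilon^3\to0$, the sum of the worst-case error probabilities of any test against the null hypothesis has limit inferior at least one.*

*(b) There is a test whose error probabilities are at most $C/(N\epsilon^3)$ for small $\epsilon$, uniformly over the null hypothesis.*

*Proof.* The twin of Theorem 1 is peak-free and has the same mean spin. Part (a) then follows from Theorem 2 and Eq. (9).

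For part (b), the tilt density decreases strictly on $(\mu_t,1)$. Place two copies of a nonnegative Lipschitz bump $b$ inside this interval, centered at $c_L<c_R$, and define

$$
g(x)=A(|\vec x_1|,|\vec x_2|)\,\big[b(c_1-c_L)-b(c_1-c_R)\big].
$$

Here $A\ge0$ is Lipschitz, compactly supported, zero near $\vec x_1=0$, and has positive mean under the alternative. Then $g$ is Lipschitz. Its mean is positive under the alternative, whereas $\mathbb E[g(s/\epsilon)\,|\,\rho,\lambda]\le0$ for every peak-free population.

Let $\psi\geq0$ be a Lipschitz bump supported in $[1,2]$, and let $\omega\ge0$ be one supported near $\lambda_0$. For a constant $r_0\geq1$, define

$$
F(\rho,\lambda,s)=\psi(\epsilon\rho/r_0)\,\omega(\lambda)\,g(s/\epsilon),\qquad
W=\sum_{\rm detections}F(\hat\rho,\hat\lambda,\hat s),\tag{15}
$$

where hats denote maximum-likelihood values over the physical parameter space.

For $(\lambda,s)$ near $(\lambda_0,0)$ and any physical primed parameters,

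$$
|\rho'-\rho|+\rho|\lambda'-\lambda|+\rho|s'-s|\le C\,|\rho'u(\lambda',s')-\rho u(\lambda,s)| .\tag{16}
$$

To verify this, divide by $\rho$. The inequality holds for nearby parameters because the derivative has full rank. It holds elsewhere by the uniqueness in (A5), compactness, and the linear growth of the right-hand side with $\rho'/\rho$.

The best-fit signal differs from the true one by at most $2|Z|$. If either parameter point lies in the support of $F$, Eq. (16) gives two bounds:

$$
|F(\hat\rho,\hat\lambda,\hat s)-F(\rho,\lambda,s)|\le C|Z|/r_0,\qquad \rho\ge r_0/\epsilon-C|Z| .
$$

If neither does, both values of $F$ vanish.

Set $K=N\epsilon^3/r_0^3$. The expected number of sources with $\rho\ge r_0/(2\epsilon)$ is at most $CK$. Quieter sources contribute only if $|Z|\ge r_0/(C\epsilon)$, so their total contribution to the mean and variance of $W$ is $o(K)$. Sources in the support of $F$ lie within $Cr_0$ of a loud nonspinning signal, so (A4) implies that they are detected with probability tending to one. The Poisson formulas for the mean and variance now give

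$$
\mathbb EW=\mathbb E\sum_{\rm sources}F(\rho,\lambda,s)+O(K/r_0)+o(K),\qquad{\rm Var}\,W\le CK .
$$

The first term is nonpositive under the null hypothesis. Under the alternative it equals $[4\gamma+o(1)]K$, for a constant $\gamma>0$ independent of $r_0$. Fix $r_0$ large enough that $\mathbb EW\le\gamma K$ in the first case and $\mathbb EW\ge3\gamma K$ in the second. We reject the null hypothesis when $W>2\gamma K$. Chebyshev's inequality bounds both errors by $C/(\gamma^2K)$. ∎

### 4.3. Catalog sizes

The limiting evidence has a closed form for Gaussian spins. Let the two populations have equal means and spin covariances $\Sigma_j$, which now include the factor $\epsilon^2$. Define $A_j=\Gamma^{1/2}\Sigma_j\Gamma^{1/2}$. Under population 1, the mean of the limiting $\ln\mathcal B$ is the Kullback–Leibler (KL) divergence of the marks, integrated against $3Nw\rho^{-4}$. For Gaussians,

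$$
2\,{\rm KL}=L(A_1)-L(A_0)-\rho^4\,{\rm Tr}\big[A_0(1+\rho^2A_0)^{-1}(A_1-A_0)\big],
$$

where $L(A)={\rm Tr}[\rho^2A-\ln(1+\rho^2A)]$. We use the integrals

$$
\int_0^\infty\frac{a\,d\rho}{1+a\rho^2}=\frac\pi2\,a^{1/2},\qquad
\int_0^\infty\frac{a\rho^2-\ln(1+a\rho^2)}{\rho^4}\,d\rho=\frac\pi3\,a^{3/2},
$$

of which the second follows from the first by differentiating with respect to $a$. The result is

$$
\langle\ln\mathcal B\rangle=\frac{\pi N}{2}\int d\lambda\,w(\lambda)\,{\rm Tr}\Big[A_1^{3/2}+\tfrac12A_0^{3/2}-\tfrac32A_0^{1/2}A_1\Big].\tag{17}
$$

This is exact for the limiting process of Theorem 2. It requires only the zero-spin Fisher matrices of the chosen waveform model and detector network.

As an illustration, take independent zero-mean spins with dispersion $\sigma_z$ along the orbital angular momentum and $\sigma_\perp>\sigma_z$ along each in-plane axis. The twin is an isotropic Gaussian with dispersion $\sigma_z$. In both populations, the marks are obtained from the in-plane signal by adding the same independent aligned-spin term and then projecting with $P$. These operations cannot increase the KL divergence. We therefore obtain an upper bound by keeping only the unprojected in-plane signal in Eq. (17).

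We estimate this signal at leading post-Newtonian order, for equal masses and a network equally sensitive to both polarizations. The precession cone has opening angle $\beta=v|\vec\chi_{1\perp}+\vec\chi_{2\perp}|$, where $v$ is the orbital velocity. In the two-harmonic approximation [17], the leading and first precession harmonics have powers proportional to $(1+6y^2+y^4)/4$ and $\beta^2(1-y^4)$, where $y$ is the cosine of the inclination.

Both angular factors average to $4/5$, and $w$ is proportional to the $3/2$ power of the first. Jensen's inequality and $1-y^4\le1$ then give

$$
\frac{\langle(1-y^4)^{3/2}\rangle}{\langle[(1+6y^2+y^4)/4]^{3/2}\rangle}\le\frac{4/5}{(4/5)^{3/2}}=\sqrt{\frac54}.
$$

Let $\bar v^2$ be the mean of $v^2$ weighted by signal power. Each $A_j$ has two equal nonzero eigenvalues, given by $2\bar v^2$ times the in-plane variance times the ratio of the two angular factors. In this approximation,

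$$
\langle\ln\mathcal B\rangle\le\pi\sqrt{10}\ N(\rho_*\bar v)^3\,(\sigma_\perp-\sigma_z)^2\big(\sigma_\perp+\tfrac12\sigma_z\big).\tag{18}
$$

Table 1 evaluates this bound for $\rho_*=10$ and $\bar v=0.3$, values representative of low-mass BBHs in current detectors. Its entries are leading-order estimates rather than rigorous bounds for the full waveform.

**Table 1.** Smallest number of mergers in the subpopulation for which Eq. (18) allows $\langle\ln\mathcal B\rangle=5$ in favor of an in-plane excess over its isotropic twin. Here $\chi_{\rm rms}^2=2\sigma_\perp^2+\sigma_z^2$.

| $\chi_{\rm rms}$ | Exactly in-plane ($\sigma_z=0$) | Moderate excess ($\sigma_z=\sigma_\perp/2$) |
|---|---|---|
| 0.06 | 240 | 930 |
| 0.03 | 1900 | 7400 |
| 0.01 | $5\times10^4$ | $2\times10^5$ |

The low-spin subpopulation of Ref. [3] contains about 100 events, fewer than every entry. This supports those authors' view that its inferred in-plane preference is an effect of the measurement.

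## 5. Conclusions and open questions

We have determined how the measurability of the spin tilt distribution depends on catalog size when black holes spin slowly. Aligned spin components cannot establish the peaks described by Eq. (1) with $\mu_t\geq0$, at any spin magnitude. With the full waveform, a difference in mean spin becomes detectable at $N\sim\epsilon^{-2}$. A tilt peak, like any other feature that leaves the mean unchanged, requires $N\sim\epsilon^{-3}$, and this many events suffice when the spins are identifiable.

A catalog can therefore reject isotropy long before it can show that any slowly spinning black hole is misaligned. For the same reason, upper limits on the magnitudes of spins with zero mean improve as $N^{-1/3}$ rather than $N^{-1/2}$. Searches for an in-plane excess should be compared against the twin of Theorem 1, since a preference over an isotropic model with the same magnitudes can arise from the aligned components alone.

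Several questions remain open. Theorems 2 and 3 are asymptotic in the spin scale, and they do not give catalog sizes for the subpopulation with $\chi\approx0.7$, to which Theorem 1 and Eq. (6) still apply. We have assumed Gaussian noise and an exact waveform, and we have not verified the identifiability conditions (A2) and (A5) for a particular waveform model. Theorem 1 also does not cover general correlations between the two tilts. Because the evidence rests on the loudest few events, controlling glitches and waveform errors in those events will remain important as next-generation detectors enlarge the catalog.

## Abbreviations

| Abbreviation | Meaning |
|---|---|
| BBH | binary black hole |
| KL | Kullback–Leibler |
| LVK | LIGO-Virgo-KAGRA |
| SNR | signal-to-noise ratio |
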